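# Local Spectral Sparsification and the Cost of Certifying Resistance

Claude

*Autonomous unpublished manuscript*

## Abstract

A spectral sparsifier of a graph is a sparse reweighted subgraph with approximately the same Laplacian. A local computation algorithm for this problem is given one edge and must report its weight in the sparsifier after probing a small part of the graph. The known local algorithms for sparsification preserve connectivity or distances. Combined with known reductions, they give no spectral guarantee in sublinear time once the degree exceeds $n^{1/3}$.

We determine the exponent of the probe complexity of this problem. For every fixed $\delta>0$, we give local access to a $(1\pm\varepsilon)$-spectral sparsifier with $\tilde O(n/\varepsilon^2)$ edges of any simple graph with $n$ vertices and $m$ edges, using $\tilde O(\sqrt m\,n^\delta)$ probes per query. We also show that $\tilde\Omega(\sqrt m)$ probes are necessary.

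Our main tool is Min-PPR, the componentwise minimum of personalized PageRanks, which Farach-Colton et al. analyzed as a defense against link spam. We use its total mass to certify that an edge has low effective resistance, with no assumption on mixing time.

## 1 Introduction

Every graph has a spectral sparsifier with $O(n\log n/\varepsilon^2)$ edges, obtained by sampling edges in proportion to their effective resistances [23, 24]. The sparsifier can replace the graph in computations involving cuts, eigenvalues or Laplacian systems. The standard constructions, however, read the whole graph.

A *local computation algorithm* (LCA) [22] computes only the part of the output that is asked for. LCAs for sparse subgraphs have been studied since the work of Levi, Ron and Rubinfeld [17]. On general graphs of maximum degree $\Delta$, the best published bounds for subgraphs with $\tilde O(n)$ edges are as follows.

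- Connectivity can be preserved with $\tilde O(n)$ probes per query [5].
- Distances can be preserved up to polylogarithmic factors with $\tilde O(n^{2/3}\Delta^2)$ probes [2, 15, 20].

We know of no published LCA for spectral sparsification. The best bound that we can derive from published tools is $\tilde O(n^{2/3}\Delta^2)$, using the reduction to spanners of Kapralov and Panigrahy [12]. On regular graphs of degree at least $n^{1/3}$, this is no better than reading the input.

The difficulty is that the algorithm must not underestimate the resistance of *any* edge. A bridge between two expanders looks like every other edge from nearby, and losing it destroys the approximation. Two questions arise:

- Can spectral sparsifiers of arbitrary graphs be computed locally with sublinearly many probes?
- If so, how many probes are needed?

**Our contribution.** We answer both questions for simple unweighted graphs. For sparsifiers with $\tilde O(n)$ edges, $\tilde O(\sqrt m\,n^\delta)$ probes suffice for every fixed $\delta>0$, and $\tilde\Omega(\sqrt m)$ are necessary. A second, simpler algorithm attains the size $O(n\log n/\varepsilon^2)$. It uses $\tilde O(\sqrt n)$ probes when the average degree is polylogarithmic.

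Both algorithms build on an idea of Farach-Colton et al. [9], who rank web pages by the minimum of the personalized PageRanks (PPRs) of several centers. The minimum retains only the rank on which all centers agree, and on fast-mixing graphs they show that it retains most of the total. We take the centers to be the two ends of an edge. We show that in *every* graph the minimum retains substantial mass for all but a sparse set of edges, and that this mass can be turned into an upper bound on resistance.

**Roadmap.** Section 2 fixes notation, and Section 3 defines the problem. Section 4 describes the main algorithm and states the results. Section 5 proves the properties of Min-PPR that we need, and Section 6 discusses related work. Appendices A and B prove the soundness and completeness of the main test. Appendix C proves the upper bounds, and Appendix D the lower bound.

## 2 Preliminaries

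Let $G=(V,E)$ be a simple unweighted graph with $n$ vertices and $m$ edges. Isolated vertices play no role and are ignored. Let $D$ be the diagonal matrix of degrees, let $L$ be the Laplacian, and let $\operatorname{vol}(S)=\sum_{x\in S}\deg(x)$. The *energy* of $\phi\colon V\to\mathbb R$ is
$$\mathcal E(\phi)=\phi^TL\phi=\sum_{xy\in E}(\phi(x)-\phi(y))^2.$$
The notations $\tilde O$ and $\tilde\Omega$ hide powers of $\log n$. "With high probability" means with probability $1-O(n^{-2})$.

We use two standard facts about electrical networks [19, Chapter 2].

- The effective resistance $R_{uv}$ satisfies $1/R_{uv}=\min\{\mathcal E(\phi):\phi(u)=1,\ \phi(v)=0\}$. Some minimizer takes values in $[0,1]$. For an edge, $R_{uv}\le1$.
- If $u\notin U$, the simple random walk from $u$ reaches $U$ before returning to $u$ with probability $\min\{\mathcal E(\psi):\psi(u)=0,\ \psi|_U=1\}/\deg(u)$.

For $t\ge1$ and $\alpha=1/t$, a *$t$-walk* is a simple random walk that stops with probability $\alpha/(1+\alpha)$ before each step. Its expected length is $t$. The law of its endpoint, started from $x$, is the PPR with center $x$. This is row $x$ of
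$$\Pi=\alpha(\alpha D+L)^{-1}D.$$
The matrix $D\Pi$ is symmetric. An eigenvalue $y\ge0$ of $D^{-1}L$ corresponds to the eigenvalue $y/(\alpha+y)\le ty$ of $I-\Pi$. Hence
$$\frac12\sum_{x,y}\deg(x)\Pi(x,y)(\phi(x)-\phi(y))^2=\phi^TD(I-\Pi)\phi\le t\,\mathcal E(\phi).\tag{1}$$

We also use the Mecke formula [13, Theorem 4.1]. If $\mathcal P$ is a Poisson process with intensity $\iota$ on a finite set and $\Phi\ge0$, then
$$\mathbb E\sum_{e\in\mathcal P}\Phi(e,\mathcal P-e)=\sum_e\iota(e)\,\mathbb E\,\Phi(e,\mathcal P).$$

## 3 Defining Local Sparsification

We use the probe model of [2, 20]. The algorithm knows $n$ and $m$, and has three kinds of probe.

- A *degree probe* returns $\deg(x)$.
- A *neighbor probe* returns the $i$th neighbor of $x$.
- An *adjacency probe* $\langle x,y\rangle$ returns the position of $y$ in the list of $x$, or $\bot$ if $xy\notin E$.

**Definition 1.** Weights $w\colon E\to[0,\infty)$ form an *$\varepsilon$-sparsifier* if, for all $\phi$,
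$$(1-\varepsilon)\mathcal E(\phi)\le\sum_{xy\in E}w_{xy}(\phi(x)-\phi(y))^2\le(1+\varepsilon)\mathcal E(\phi).$$
Its *size* is the number of non-zero weights. An LCA receives an edge $e$, probes $G$, reads a shared random tape, and outputs $w_e$. It has no preprocessing phase and keeps no memory between queries.

Approximating the resistance of a given edge can require $\Omega(n)$ probes even in sparse graphs [6]. We need only upper bounds with a small sum.

**Definition 2.** A *certifier with total $T$* is an LCA that outputs numbers $\tau_e$ such that, with high probability, $\tau_e\ge R_e$ for all $e\in E$ and $\sum_e\tau_e\le T$.

Suppose that $\tau_e\ge R_e$ for all $e$, and let $c$ be a large absolute constant. Keep each edge independently with probability $p_e=\min\{1,c\,\tau_e\log n/\varepsilon^2\}$, and give it weight $1/p_e$. With high probability, the result is an $\varepsilon$-sparsifier of size $O(\sum_ep_e+\log n)$ [23; 8, Lemma 4]. Since each coin can be read from the tape, we obtain the following.

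**Observation 3.** *A certifier with total $T\ge1$ gives an LCA, with the same probe complexity, whose output is with high probability an $\varepsilon$-sparsifier of size $O(T\log n/\varepsilon^2)$.*

**Splitting vertices.** For an integer $d\ge1$, cut the adjacency list of each vertex $x$ into $n_x=\lceil\deg(x)/d\rceil$ consecutive *blocks*, all of size $d$ except possibly the last. Each edge then joins two blocks. This defines a simple graph $G_d$ with maximum degree at most $d$ and at most $2m/d+n$ vertices. A neighbor probe to $G_d$ costs two probes to $G$. Identifying vertices cannot increase resistance, so upper bounds on resistances in $G_d$ are valid in $G$.

## 4 Min-PPR gives small sparsifiers with few probes

Our first algorithm estimates the mass of Min-PPR directly.

**Theorem 4.** *Let $\Delta=\lceil m/n\rceil$ and $\varepsilon\in(0,1)$. There is an LCA making $\tilde O(\Delta^{3/2}\sqrt n+\Delta^3)$ probes per query whose output is, with high probability, an $\varepsilon$-sparsifier of size $O(n\log n/\varepsilon^2)$.*

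To reach $\sqrt m$ on dense graphs, we apply Min-PPR in a small random graph $H$ whose edges represent entire walks in $G$.

**Parameters.** Fix $\delta\in(0,1)$, let $g=\lceil\log_2n\rceil$, and set
$$\eta=\frac1{9g},\qquad\theta=\frac{\eta^4}{2^{17}},\qquad\rho=\frac{2^{16}}{\eta^5},\qquad\kappa=\lceil(4\rho)^{3/\delta}\rceil,$$
$$\lambda=\rho\kappa,\qquad\ell=\Big\lceil\frac{3\log n}{\log\kappa}\Big\rceil,\qquad\xi=\frac{(4\rho)^{-\ell}}{4\ell\kappa}.$$
Then $\lambda=(\log n)^{O(1/\delta)}$, $\ell\le g\le\kappa$, $\kappa^\ell\ge n^3$ and $1/\xi\le16\ell\lambda n^\delta$. We assume that $n$ exceeds an absolute constant, that $m\ge n$ and that $\lambda\le n$. Otherwise, we can afford to keep every edge.

A *scale* is a power of two in $[1,m/n]$. There are at most $g$ scales. The test below has two scales as parameters: a target conductance $s$ and a walk length $t$. We write
$$d=\max\{s,t\},\qquad N=5gm/d^2,\qquad Q=\sqrt N/\xi.$$

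**Defining the shortcut graph.** The multigraph $H$ is built from $G_d$ as follows.

- Each block is a *center* independently with probability $p=1/(4d)$. If block $b$ has a center among its neighbors, it is *assigned* to the first one, denoted $c(b)$.
- For blocks $b$ of $x$ and $b'$ of $y$, let
$$\nu(b,b')=\frac\lambda{d^2}\cdot\frac{\deg(x)\Pi(x,y)}{n_xn_y}.$$
This function is symmetric. The *shortcuts* form a Poisson process on ordered pairs of blocks, with intensity $\nu/2$, independent of the centers.
- The vertices of $H$ are the centers. Each shortcut $(b,b')$ whose ends are assigned to distinct centers gives an undirected edge $c(b)c(b')$.

We never build all of $H$. Appendix C shows how to generate the edges at one center with $\tilde O(\lambda d)$ probes.

A *short walk* in a multigraph stops with probability $1/2$ before each step, and otherwise follows a uniformly random incident edge. It stops at once at an isolated vertex, and it is discarded if it attempts more than $\ell$ steps.

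**Defining the test.** An *$(s,t)$-trial* on an edge $uv$ uses a fresh copy of $H$.

1. Run independent $t$-walks in $G$ from $u$ and $v$, ending at $x$ and $y$.
2. Fail if the first walk left $u$ more than $\deg(u)/s$ times, or the second left $v$ more than $\deg(v)/s$ times.
3. Choose blocks $b$ of $x$ and $b'$ of $y$ uniformly and independently. Fail if either is unassigned.
4. From each of $c(b)$ and $c(b')$, run an independent Poisson$(Q)$ number of short walks in $H$. Succeed if the two families have a common endpoint.

Step 4 detects mass in the Min-PPR of $c(b)$ and $c(b')$. The next two lemmas say that success certifies low resistance, and that few edges lack a certificate.

**Lemma 5 (Soundness).** *An $(s,t)$-trial on $uv$ succeeds with probability at most $80\ell\lambda/(sR_{uv})$.*

**Lemma 6 (Completeness).** *For a scale $s$, let $A_s$ be the set of edges on which, for every scale $t$, the $(s,t)$-trial succeeds with probability less than $\theta$. Then $|A_s|\le4ns/\eta^4$.*

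A trial explores about $\sqrt N\approx\sqrt m/d$ centers at a cost of about $d$ each. This gives our main theorem.

**Theorem 7 (Main Result).** *Let $\delta,\varepsilon\in(0,1)$. There is an LCA making at most $\sqrt m\,n^\delta(\log n)^{O(1/\delta)}$ probes per query whose output on every simple graph is, with high probability, an $\varepsilon$-sparsifier of size $n(\log n)^{O(1/\delta)}/\varepsilon^2$.*

The implied constants are absolute. Taking $\delta=\sqrt{\log\log n/\log n}$ gives $\sqrt m\,n^{o(1)}$ probes and size $n^{1+o(1)}/\varepsilon^2$. The exponent $1/2$ cannot be improved.

**Theorem 8.** *There is a constant $J_0$ with the following property. Let $k\ge1$, $\sigma\ge40k+1$ and $J\ge J_0$ be integers, and put $n=2(40k+1)J\sigma$ and $m=n(\sigma+40k-1)/2$. Let $\varepsilon<1$. Suppose that, on every graph with these parameters, an LCA outputs an $\varepsilon$-sparsifier of size at most $kn$ with probability at least $2/3$. Then it makes $\Omega(\sqrt m/k^{3/2})$ probes in the worst case.*

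**Summary.** Theorem 8 covers all densities from $m=\Theta(kn)$ to $m=\Theta(n^2/k)$. So, for sparsifiers of nearly linear size, the probe complexity is $\sqrt m$ up to an arbitrarily small power of $n$. By Theorem 4, the gap is only polylogarithmic when the average degree is polylogarithmic. We do not know whether the factor $n^\delta$ can be removed in general, and we do not treat weighted input graphs.

## 5 The Mass of Min-PPR

In [9], a set of centers is called *coherent* if some vertex is reachable from all of them, that is, if their minimum PPR is non-zero. This section gives quantitative forms of coherence for two adjacent centers.

### 5.1 Large mass certifies low resistance

In this subsection, let $\alpha>0$, $Z=(\alpha I+L)^{-1}$ and $\pi_x=\alpha Z\mathbf 1_x$. This is the PPR of a walk that stops at each vertex $y$ with probability $\alpha/(\alpha+\deg(y))$. It satisfies $\pi_x(y)=\pi_y(x)$. For an edge $uv$, define
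$$M_{uv}=\sum_w\min\{\pi_u(w),\pi_v(w)\},\qquad\tilde R_{uv}=(\mathbf 1_u-\mathbf 1_v)^TZ(\mathbf 1_u-\mathbf 1_v).$$
Note that $\sum_e\tilde R_e=\operatorname{tr}(LZ)\le n$.

**Lemma 9.** *Every edge satisfies $M_{uv}^2R_{uv}\le\tilde R_{uv}$.*

*Proof.* Let $\phi\colon V\to[0,1]$ have $\phi(u)=1$, $\phi(v)=0$ and energy $1/R_{uv}$. Put $b=\mathbf 1_u-\mathbf 1_v$. Then
$$1=\phi^Tb=\phi^T(\pi_u-\pi_v)+\phi^TLZb.$$
The first term is at most $\sum_w(\pi_u(w)-\pi_v(w))_+=1-M_{uv}$. By Cauchy–Schwarz and $ZLZ\preceq Z$, the second is at most $(\tilde R_{uv}/R_{uv})^{1/2}$. ∎

**Lemma 10.** *In every graph, $\sum_{e\in E}(1-M_e)^2\le\alpha n\ln n/4$.*

*Proof.* Fix $w$ and let $f=\pi_w$. This is a probability vector that is positive exactly on the component of $w$, and $Lf=\alpha(\mathbf 1_w-f)$. We use the inequality $4(\sqrt a-\sqrt b)^2\le(a-b)(\ln a-\ln b)$. Summing within that component gives
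$$4\sum_{uv\in E}\big(\sqrt{f(u)}-\sqrt{f(v)}\big)^2\le(\ln f)^TLf=\alpha\Big(\ln f(w)-\sum_xf(x)\ln f(x)\Big)\le\alpha\ln n.$$
Now sum over $w$ and use $\pi_w(u)=\pi_u(w)$. The result follows because, by Cauchy–Schwarz, $1-M_{uv}=\frac12\|\pi_u-\pi_v\|_1\le\|\sqrt{\pi_u}-\sqrt{\pi_v}\|_2$. ∎

### 5.2 Mass survives the deletion of the edge

For a multigraph $H$, let $q_z(w)$ be the probability that a short walk from $z$ ends at $w$. Define
$$M_H(z,z')=\sum_w\min\{q_z(w),q_{z'}(w)\}.$$
Call an edge $e=zz'$ *thin* if $M_{H-e}(z,z')<\xi$.

**Lemma 11.** *Suppose that $H$ is loopless, with at most $\kappa^\ell/2$ vertices and maximum degree at most $2\lambda$. Then every vertex set $Y$ spans at most $2\kappa|Y|$ thin edges.*

*Proof.* A short walk follows a given path of length $i\le\ell$ and then stops with probability at least $\frac12(4\lambda)^{-i}$. So if $e=zz'$ has a parallel edge, then $M_{H-e}(z,z')\ge1/(8\lambda)\ge\xi$. The thin edges therefore form a simple graph.

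Suppose the lemma fails. Repeatedly deleting vertices of degree at most $2\kappa$ leaves a graph of thin edges with minimum degree greater than $2\kappa$. Since $\ell\le\kappa$, each simple path of length less than $\ell$ in this graph has at least $\kappa$ simple extensions by one edge. Starting from any vertex, choose exactly $\kappa$ extensions at each stage. This gives a complete $\kappa$-ary tree of depth $\ell$ whose nodes are simple paths.

For a node $P$ and a vertex $w$, let $c_P(w)$ be the number of leaves in the subtree of $P$ that end at $w$. For a child $P'$ of $P$, let
$$o_{P'}(w)=\min\{c_{P'}(w),\ c_P(w)-c_{P'}(w)\}.$$
Fix $w$ and descend from the root, always entering a child with the largest count. Every child $P'$ that is passed over has $o_{P'}(w)=c_{P'}(w)$. These children account for all but at most one of the leaves ending at $w$. Summing over $w$,
$$\sum_{P'}\sum_wo_{P'}(w)\ge\kappa^\ell-|V(H)|\ge\kappa^\ell/2.$$
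Hence, for some $j<\ell$, some node $P$ at depth $j$ has a child $P'$ with $\sum_wo_{P'}(w)\ge\kappa^{\ell-j-1}/(2\ell)$.

Let $z$ and $z'$ be the last vertices of $P$ and $P'$, and let $e=zz'$. The leaves under $P'$ give distinct paths from $z'$ that avoid $z$. The other leaves under $P$ give distinct paths from $z$ that start with an edge other than $e$ and never return to $z$. All of these paths lie in $H-e$ and have length at most $\ell-j$. Therefore
$$M_{H-e}(z,z')\ge\frac{\kappa^{\ell-j-1}}{2\ell}\cdot\frac{(4\lambda)^{-(\ell-j)}}2=\frac{(4\rho)^{-(\ell-j)}}{4\ell\kappa}\ge\xi.$$
This contradicts the fact that $e$ is thin. ∎

**Lemma 12.** *If $H$ has at most $N$ vertices and $M_H(z,z')\ge\xi$, then Step 4, run from $z$ and $z'$, succeeds with probability at least $1/4$.*

*Proof.* Let $\psi=\min\{q_z,q_{z'}\}$. The numbers of walks of each family that end at each vertex are independent Poisson variables. So the failure probability is at most $\exp(-\sum_w(1-e^{-Q\psi(w)})^2)$. We have $(1-e^{-y})^2\ge0.39\min\{y^2,1\}$ for $y\ge0$, and $\sum_wQ^2\psi(w)^2\ge Q^2\xi^2/N=1$. The failure probability is thus at most $e^{-0.39}<3/4$. ∎

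The minimum cannot be replaced here by the usual collision probability $\langle q_z,q_{z'}\rangle$. If one distribution is a point mass at $w$ and the other gives $w$ probability $1/N$, their inner product is $1/N$, yet a collision takes order $N$ samples.

## 6 Related Work

Farach-Colton et al. [9] prove that Min-PPR has low distortion and high spam resistance on fast-mixing graphs. We take from their work the operator and the use of its unnormalized mass, which their proof of spam resistance tracks under changes to the graph. Lemmas 10 and 11 take the place of their mixing assumption. We do not need their theorem that Min-PPR is itself a PageRank.

Levi, Ron and Rubinfeld [17] introduced LCAs for connected subgraphs with $(1+\varepsilon)n$ edges and proved an $\Omega(\sqrt n)$ lower bound. Lenzen and Levi [15] gave an $\tilde O(n^{2/3})$ upper bound for bounded degree, which was extended to spanners in [20, 2]. Bounds near $\sqrt n$ are known under expansion or clusterability assumptions [16, 21]. Bodwin and Fleischmann [5] obtain spanning subgraphs and connectivity certificates of arbitrary graphs in $\tilde O(n)$ time per query. Several of these algorithms keep fewer edges than ours, but none approximates the Laplacian. Our lower bound follows the planted-cut method of [17, 20], with cliques added to hide the useful edges.

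Lee [14] constructs sparsifiers in sublinear time by allowing additive error. Andoni, Krauthgamer and Pogrow [1] estimate resistances locally in expanders, and Cai, Chen and Peng [6] prove lower bounds without expansion.

Several of our ingredients come from earlier work. Bounding resistance by short paths in a random sparse graph is due to Kapralov and Panigrahy [12]. Replacing a walk by an edge between its ends is standard in random-walk sparsification [7]. Goldreich and Ron [11] find cycles by colliding walks. Random centers and blocks of adjacency lists appear in spanner constructions [3, 20]. Entropy arguments like that of Lemma 10 appear in [4, 10], and the tree in Lemma 11 is the one used to prove the Moore bound. The estimator in the proof of Theorem 4 is that of Lofgren, Banerjee and Goel [18].

# Appendix

## A Soundness of the Test

**Lemma 5 (restated).** *An $(s,t)$-trial on $uv$ succeeds with probability at most $80\ell\lambda/(sR_{uv})$.*

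*Proof.* Let $\phi\colon V\to[0,1]$ satisfy $\phi(u)=1$, $\phi(v)=0$ and $\mathcal E(\phi)=C:=1/R_{uv}$. Give each block the value of its vertex. Every successful trial falls into one of two cases.

**Case 1: $\phi(x)\le3/4$ or $\phi(y)\ge1/4$.** The function $\min\{1,4(1-\phi)\}$ has energy at most $16C$. So an excursion from $u$ reaches $\{\phi\le3/4\}$ with probability at most $16C/\deg(u)$. Step 2 allows at most $\deg(u)/s$ excursions. The same argument applies to $v$, so this case has probability at most $32C/s$.

**Case 2: $\phi(x)-\phi(y)>1/2$.** Let $\hat H$ be the multigraph on blocks consisting of all shortcuts, together with an edge from each assigned block to its center. Success implies that $H$ has a path of length at most $2\ell$ from $c(b)$ to $c(b')$. Hence $\hat H$ has a simple path of length at most $6\ell+2\le8\ell$ from $b$ to $b'$. By Cauchy–Schwarz, the energy of $\phi$ in $\hat H$ is then at least $1/(32\ell)$.

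A block is assigned to a given neighbor with probability at most $p$. So the assignment edges have expected energy at most $2pC=C/(2d)$. By (1), the shortcuts have expected energy at most $\lambda tC/d^2\le\lambda C/d$. By Markov's inequality and $d\ge s$, this case has probability at most $48\ell\lambda C/s$.

Adding the two bounds proves the lemma. ∎

## B Completeness of the Test

We first show that, for any large set $A$ of edges, there is a walk length $t$ and a region in which a noticeable fraction of $t$-walks cross $A$. We then apply Lemma 11 to the shortcuts made by those walks. The set $A$ is used only in the analysis.

### B.1 Choosing the walk length

Let $\gamma=\eta^3/2$ and $K=2/\eta^4$, so that $\gamma K=1/\eta$. Fix a scale $s$ and a set $A\subseteq E$ with $|A|\ge Kns$. Let $B$ be the adjacency matrix of $A$, and put
$$a=\gamma B\mathbf 1,\qquad\mu=\mathbf 1^Ta=2\gamma|A|\ge2ns/\eta.$$

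Consider the walk that stops with probability $\alpha/(1+\alpha)$ before each step, and *kill* it with probability $\gamma$ whenever it crosses an edge of $A$. Define
$$\Gamma_\alpha=(\alpha D+L)^{-1},\qquad\tilde\Gamma_\alpha=(\alpha D+L+\gamma B)^{-1},\qquad\tilde\Pi=\alpha\tilde\Gamma_\alpha D,\qquad h_\alpha=\tilde\Gamma_\alpha a.$$
Expanding the inverses as sums over walks shows that $0\le\tilde\Gamma_\alpha\le\Gamma_\alpha$ entrywise, and that the entries of $\tilde\Gamma_\alpha$ are non-increasing in $\alpha$. It also shows that $\tilde\Pi(u,x)$ is the probability that the walk from $u$ survives and ends at $x$.

Since $(\alpha D+L+\gamma B)\mathbf 1=\alpha D\mathbf 1+a$, we have $\tilde\Pi\mathbf 1+h_\alpha=\mathbf 1$. Thus $h_\alpha(u)$ is the probability that the walk from $u$ is killed.

**Lemma 13.** *There are a scale $t$ and sets $S,S'\subseteq V$ with the following properties. Let $\alpha=1/t$ and $d=\max\{s,t\}$. Let $W$ equal $\gamma\tilde\Pi^TB\tilde\Pi$ on $S\times S$, and zero elsewhere. Then:*

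1. *$\eta^2\mu/2\le\sum_{x,y}W(x,y)\le\mu$.*
2. *$W(x,y)\le\deg(x)\Pi(x,y)/t$ for all $x,y$.*
3. *Every $x\in S$ has $\deg(x)\ge d$ and has at least $\eta\deg(x)/2$ neighbors in $S'$.*
4. *$\operatorname{vol}(S')\le4t\mu/\eta$ and $dn\le\eta t\mu$.*

*Proof.* Define
$$F(\alpha)=\mu-a^T\tilde\Gamma_\alpha a=a^T(\mathbf 1-h_\alpha)=\alpha\sum_x\deg(x)h_\alpha(x).$$
The last equality uses $\mathbf 1-h_\alpha=\alpha\tilde\Gamma_\alpha D\mathbf 1$ and the symmetry of $\tilde\Gamma_\alpha$. Clearly $F\le\mu$.

The largest scale $t_{\max}$ exceeds $m/(2n)$, so $F(1/t_{\max})\le4n\le\mu/4$. When $\alpha=2$, the walk stops immediately with probability $2/3$, so $F(2)\ge2\mu/3$. The resolvent identity gives
$$F(2\alpha)-F(\alpha)=\alpha\sum_x\deg(x)h_\alpha(x)h_{2\alpha}(x)\le\alpha\sum_x\deg(x)h_\alpha(x)^2.$$
Sum this over $\alpha=1/t$ for the at most $g$ scales $t$. The left side telescopes to more than $\mu/3$. So for some scale $t$, writing $h=h_\alpha$,
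$$\alpha\sum_x\deg(x)h(x)^2\ge\frac\mu{3g}=3\eta\mu.\tag{2}$$
Fix this $t$, and let
$$S=\{x:h(x)\ge\eta,\ \deg(x)\ge d\},\qquad S'=\{x:h(x)\ge\eta/4\}.$$

*Property 4.* Since $F(\alpha)\le\mu$, we have $\alpha\operatorname{vol}(S')\le4\mu/\eta$, and likewise $\alpha\operatorname{vol}(S)\le\mu/\eta$. Also $\alpha dn\le sn\le\eta\mu$.

*Property 3.* Conditioning on the first step gives $h(x)\le\gamma+\frac1{\deg(x)}\sum_{y\sim x}h(y)$. For $x\in S$, the average of $h$ over the neighbors is therefore at least $3\eta/4$. Neighbors outside $S'$ contribute at most $\eta/4$ to this average. Since $h\le1$, at least an $\eta/2$ fraction of the neighbors lie in $S'$.

*Property 1.* Vertices with $h<\eta$ contribute at most $\eta F(\alpha)\le\eta\mu$ to (2). Vertices of degree less than $d$ contribute at most $\alpha dn\le\eta\mu$. Let $f=\tilde\Pi\mathbf 1_S$, which takes values in $[0,1]$. It follows that
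$$a^Tf=\alpha\sum_{x\in S}\deg(x)h(x)\ge\eta\mu.$$
By Cauchy–Schwarz, $\sum_ua(u)f(u)^2\ge\eta^2\mu$. Since $f\ge0$, we also have
$$\mathcal E(f)\le f^T(\alpha D+L+\gamma B)f=\alpha f^TD\mathbf 1_S\le\alpha\operatorname{vol}(S)\le\mu/\eta.$$
Therefore
$$\sum_{x,y}W(x,y)=\gamma f^TBf=\sum_ua(u)f(u)^2-\gamma\sum_{uv\in A}(f(u)-f(v))^2\ge\eta^2\mu-\frac{\gamma\mu}\eta=\frac{\eta^2\mu}2.$$
The upper bound follows from $f\le1$.

*Property 2.* Entrywise,
$$\tilde\Gamma_\alpha(\gamma B)\tilde\Gamma_\alpha\le\tilde\Gamma_\alpha(\gamma B)\Gamma_\alpha=\Gamma_\alpha-\tilde\Gamma_\alpha\le\Gamma_\alpha.$$
Hence $W\le\alpha^2D\Gamma_\alpha D=\alpha D\Pi$. ∎

### B.2 Few edges lack a certificate

**Lemma 6 (restated).** *For every scale $s$, $|A_s|\le4ns/\eta^4$.*

*Proof.* Suppose that $|A_s|>2Kns$. Repeatedly delete vertices incident to fewer than $Ks$ of the remaining edges. This leaves a set $A\subseteq A_s$ with $|A|\ge Kns$, in which every endpoint has degree at least $Ks$. Apply Lemma 13 to $A$, and consider the $(s,t)$-trial for the resulting $t$.

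Let $\chi(x,y)$ be the probability that Steps 3 and 4 succeed from endpoints $x$ and $y$, including the randomness of $H$. This function is symmetric. We derive contradictory bounds on $\sum_{x,y}W(x,y)\chi(x,y)$.

**Step 1: an upper bound.** Let $uv\in A$, and add independent killing coins to the two walks of the trial. Each departure from $u$ is fatal with probability at least $\gamma Ks/\deg(u)$. So the first walk survives more than $\deg(u)/s$ departures with probability at most $e^{-\gamma K}=e^{-9g}$. The same holds for the second walk. Since $uv\in A_s$,
$$\sum_{x,y}\tilde\Pi(u,x)\tilde\Pi(v,y)\chi(x,y)\le\theta+2e^{-9g}\le2\theta.$$
Sum over both orientations of all edges of $A$ and multiply by $\gamma$. This gives
$$\sum_{x,y}W(x,y)\chi(x,y)\le2\theta\mu.\tag{3}$$

**Step 2: marking shortcuts.** Mark each shortcut from a block of $x$ to a block of $y$ independently with probability $tW(x,y)/(\deg(x)\Pi(x,y))$. By Property 2, this is at most $1$. The marked shortcuts have intensity
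$$\frac\Lambda\mu\cdot\frac{W(x,y)}{n_xn_y},\qquad\text{where }\Lambda=\frac{\lambda t\mu}{2d^2}.$$
By Property 1, their total intensity is at most $\Lambda$.

Call a block *inner* if its vertex lies in $S'$. Let $Y$ be the set of inner centers, and let $X$ be the number of marked shortcuts with both ends assigned to $Y$. By Property 4,
$$\mathbb E|Y|\le\frac1{4d}\Big(\frac{\operatorname{vol}(S')}d+n\Big)\le\frac{2t\mu}{\eta d^2}=\frac{4\Lambda}{\lambda\eta}.\tag{4}$$

Let $k_b$ be the number of inner neighbors of a block $b$. These neighbors are distinct because $G$ is simple. Fix blocks $b$ and $b'$. With probability at least $1-2dp=1/2$, neither has a non-inner center as a neighbor. Independently of this, both have an inner center as a neighbor with probability at least $(pk_b/2)(pk_{b'}/2)$. Here we use $pk_b,pk_{b'}\le1/4$ and Harris's inequality that increasing events are positively correlated.

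By Property 3, a uniformly random block $b$ of $x\in S$ has $\mathbb Ek_b\ge\eta\deg(x)/(2n_x)\ge\eta d/4$. So independent random blocks of $x,y\in S$ are both assigned to $Y$ with probability at least $\frac12(\eta/32)^2=\eta^2/2^{11}$. By Property 1,
$$\mathbb EX\ge\Lambda\eta^4/2^{12}.\tag{5}$$

**Step 3: the size and degrees of $H$.** Since $d\le m/n$, the expected number of centers is at most $3m/(4d^2)\le N/6$, and $N\ge10g$. By a Chernoff bound, there are more than $N$ centers with probability at most $2^{-N}\le n^{-10}$. Note also that $N\le n^3/2\le\kappa^\ell/2$.

At most $d$ blocks are assigned to any center, and $\sum_{b'}\nu(b,b')\le\lambda/d$ for every $b$. So, given the centers, each degree in $H$ is Poisson with mean at most $\lambda$. Some degree is at least $2\lambda$ with probability at most $3me^{-\lambda/3}\le n^{-10}$.

Call $H$ *bad* if it has more than $N$ vertices or a degree greater than $2\lambda$. Even after one fixed shortcut is added, $H$ is bad with probability at most $2n^{-10}$. The Mecke formula therefore gives $\mathbb E[X\mathbf 1_{\text{bad}}]\le2\Lambda n^{-10}$.

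**Step 4: a lower bound.** Call a shortcut $(b,b')$ *useful* if both ends are assigned and $M_{H'}(c(b),c(b'))\ge\xi$, where $H'$ is built without this shortcut. A shortcut with $c(b)=c(b')$ is useful, since $M_{H'}(z,z)\ge1/2$ for all $z$. So a shortcut counted by $X$ is useful unless it gives a thin edge inside $Y$.

If $H$ is not bad, Lemma 11 shows that at least $X-2\kappa|Y|$ marked shortcuts are useful. By (4), (5) and $\lambda=\rho\kappa$, the expected number of useful marked shortcuts is at least
$$\Lambda\Big(\frac{\eta^4}{2^{12}}-\frac8{\rho\eta}-2n^{-10}\Big)=\Lambda\Big(\frac{\eta^4}{2^{13}}-2n^{-10}\Big).$$

Let $\chi^*(x,y)$ be the probability that independent random blocks $b$ of $x$ and $b'$ of $y$ are assigned and satisfy $M_H(c(b),c(b'))\ge\xi$. By the Mecke formula, applied conditionally on the centers, the same expectation equals $(\Lambda/\mu)\sum_{x,y}W(x,y)\chi^*(x,y)$. By Lemma 12 and the bound on the number of centers, $\chi\ge(\chi^*-n^{-10})/4$. Hence, for large $n$,
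$$\sum_{x,y}W(x,y)\chi(x,y)\ge\frac\mu4\Big(\frac{\eta^4}{2^{13}}-3n^{-10}\Big)>\frac{\eta^4\mu}{2^{16}}=2\theta\mu.$$
This contradicts (3). ∎

## C The Two Certifiers

In both certifiers, each edge uses its own part of the random tape. A query that exceeds its probe budget is aborted and returns $\tau_e=1$, which is always a valid upper bound. The budgets below are such that, with high probability, no query is aborted.

### C.1 Proof of Theorem 7

On query $e$, run $\lceil cg/\theta\rceil$ independent $(s,t)$-trials for every pair of scales, where $c$ is a large constant. *Accept* $s$ if, for some $t$, at least a $\theta/2$ fraction of the trials succeed. Let $K'=320\ell\lambda/\theta$. Output $\tau_e=\min\{1,K'/s\}$ for the largest accepted $s$, and $\tau_e=1$ if no scale is accepted.

**Correctness.** By Chernoff and union bounds, the following hold with high probability for all edges and scales.

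- If $s$ is accepted, then some $(s,t)$-trial has success probability at least $\theta/4$.
- If $s$ is not accepted, then $e\in A_s$.

The first statement and Lemma 5 give $\tau_e\ge R_e$.

To bound the total, group the edges by their largest accepted scale and apply Lemma 6. Edges with no accepted scale lie in $A_1$ and contribute at most $2Kn$. Edges whose largest accepted scale is $s<t_{\max}$ lie in $A_{2s}$ and contribute at most $4Kns\cdot K'/s$. The remaining edges contribute at most $mK'/t_{\max}\le2nK'$. Thus
$$\sum_e\tau_e=O(gKK'n)=n(\log n)^{O(1/\delta)}.$$

**Generating $H$ locally.** The coin that makes a block a center is tossed when first needed. So $c(b)$ can be computed with $O(d)$ probes. When a trial first needs the edges at a center $z$, it *expands* $z$ by repeating the following a Poisson$(\lambda)$ number of times.

1. Choose $i\in\{1,\dots,d\}$ uniformly. Continue only if $z$ has an $i$th neighbor $b$ and $c(b)=z$.
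2. Let $x$ be the vertex of $b$. Continue with probability $\deg(x)/(dn_x)$.
3. Run a $t$-walk from $x$, and choose a uniformly random block $b'$ of its endpoint.
4. If $b'$ is assigned to a center other than $z$ that has not yet been expanded, add the edge $z\,c(b')$.

For each $b$ assigned to $z$, the pair $(b,b')$ is produced a Poisson$(\nu(b,b'))$ number of times, independently over pairs. In $H$, given the centers, the multiplicities of the pairs $\{z,z'\}$ are independent Poisson variables with means $\sum_{c(b)=z,\,c(b')=z'}\nu(b,b')$. The procedure samples each of these exactly once, when the first of its two centers is expanded. So the trial has the correct distribution.

**Probes.** With high probability, over all queries, every expansion makes at most $2\lambda$ repetitions, every $t$-walk has length $O(tg)$, and every trial runs $O(Q)$ short walks. A trial then makes
$$O(Q\ell\cdot\lambda dg)=O(\sqrt{gm}\,\ell\lambda g/\xi)=\sqrt m\,n^\delta(\log n)^{O(1/\delta)}$$
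probes. There are $O(g^3/\theta)$ trials per query. Observation 3 completes the proof. ∎

### C.2 Proof of Theorem 4

Replace $G$ by $G_\Delta$, and let $n$ now denote three times the original number of vertices, which bounds the number of blocks. Use the notation of Section 5.1 with $\alpha=1/\ln n$. A sample from any $\pi_x$ costs $\tilde O(\Delta)$ probes.

**Estimating entries of $\pi_u$.** Following [18], maintain non-negative vectors $y$ and $r$ with $\pi_u=y+\sum_xr(x)\pi_x$, starting from $y=0$ and $r=\mathbf 1_u$. Let $\zeta=\sqrt{\Delta/n}$. While some $r(x)$ exceeds $\zeta$, expand that term using
$$\pi_x=\frac{\alpha\mathbf 1_x+\sum_{x'\sim x}\pi_{x'}}{\alpha+\deg(x)}.$$
Each expansion increases $\|y\|_1\le1$ by at least $\zeta\alpha/(\alpha+\Delta)$. So this phase costs $\tilde O(\Delta^2/\zeta)$ probes.

By symmetry, $\pi_u(w)=y(w)+\mathbb E_{x\sim\pi_w}r(x)$, and now $0\le r\le\zeta$. By a Chernoff bound, $O(\zeta n\log n)$ samples estimate $\pi_u(w)$ to within $10^{-5}(\pi_u(w)+1/n)$, except with probability $n^{-10}$. The total cost is $\tilde O(\Delta^{3/2}\sqrt n)$.

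**Estimating the mass.** We have $M_{uv}=\mathbb E_{w\sim\pi_u}\min\{1,\pi_v(w)/\pi_u(w)\}$. If $\pi_u(w)\ge1/(100n)$, the estimates above determine this minimum to within $0.01$. The other vertices $w$ have total probability at most $0.01$. So $O(\log n)$ samples of $w$ give an estimate $\hat M$ within $0.1$ of $M_{uv}$.

Also, $\tilde R_{uv}=(\pi_u(u)+\pi_v(v)-2\pi_u(v))/\alpha$. So $\tilde O(\Delta^2)$ direct samples give an estimate $\hat R$ within $1/\Delta$ of $\tilde R_{uv}$. With high probability, both estimates are accurate for all edges.

**The output.** Return $\tau_{uv}=4(\hat R+1/\Delta)$ if $\hat M\ge0.6$, and $\tau_{uv}=1$ otherwise. In the first case $M_{uv}\ge1/2$, so $\tau_{uv}\ge R_{uv}$ by Lemma 9. In the second case $M_{uv}<0.7$, which by Lemma 10 holds for at most $3n$ edges. Hence
$$\sum_e\tau_e\le3n+4\sum_e\tilde R_e+8m/\Delta=O(n).$$
Observation 3 completes the proof. ∎

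## D The Lower Bound

*Proof of Theorem 8.* Let $r=40k+1$. Divide the vertices into $r$ *types*, each consisting of $2J$ fixed cliques of size $\sigma$. Every two types will be joined by a perfect matching of *outer* edges. All degrees are then $\Delta=\sigma+r-2\le2\sigma$, and there are $20kn$ outer edges. The adjacency lists are ordered uniformly and independently. We define two distributions on a graph with two distinguished edges $e_1,e_2$.

- In $\mathcal D^+$, the matchings are uniform and independent. We choose a random ordered pair of distinct types, and two distinct random edges $e_1=u_1v_1$ and $e_2=u_2v_2$ between them.
- In $\mathcal D^-$, the cliques of each type are split at random into two *sides* of $J$ cliques each. The matchings are uniform within each side. We choose a random ordered pair of distinct types, a random edge $u_1v_2$ between them on the first side, and a random edge $u_2v_1$ on the second. We replace these by $e_1=u_1v_1$ and $e_2=u_2v_2$.

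In $\mathcal D^+$, given the graph, each $e_i$ is a uniformly random outer edge. So the LCA gives both weight zero with probability at least $\frac23(1-\frac2{20})=0.6$. In $\mathcal D^-$, the two edges form a cut, so this probability is at most $1/3$.

Let $T=\lfloor\sqrt J/10\rfloor-1$. Suppose that the LCA makes at most $q\le\Delta T/(800r)$ probes per query, and run it on both $e_1$ and $e_2$. An outer edge is *revealed* if it is $e_1$ or $e_2$, or if a neighbor probe has returned it. Modify the oracle in two ways: it answers $\bot$ to adjacency probes on all unrevealed pairs of different types, and it halts once $T$ new outer edges have been revealed.

**The modification is rarely noticed.** Condition on the modified transcript so far, and in $\mathcal D^-$ also on the sides. The unrevealed parts of the matchings are uniform. So a denied pair is an edge with probability at most $1/(J\sigma-T-2)\le2/(J\sigma)$. Some answer is therefore false with probability at most $4q/(J\sigma)\le0.01$.

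Each probe exposes at most one list position. At a vertex with at most $\Delta/2$ exposed positions, a neighbor probe of a new position finds an outer edge with probability at most $2r/\Delta$. At most $4q/\Delta$ vertices ever have more exposed positions, and each has fewer than $r$ outer edges. So the expected number of new outer edges revealed is at most $8rq/\Delta\le T/100$. The oracle halts with probability at most $0.01$.

**The modified transcripts are close.** In $\mathcal D^-$, the four distinguished endpoints are uniform subject to having the chosen types and lying in distinct cliques. In $\mathcal D^+$, they have this law after conditioning on an event of probability at least $1-1/J$.

Each list position leads either to a particular member of the same clique or to a particular other type. This information has the same law in both distributions and is independent of the matchings and sides. We couple it identically.

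Now suppose that a probe reveals a new outer edge into type $j$. Call a clique of type $j$ *fresh* if it contains no endpoint of a revealed edge. At most $T+2$ cliques of type $j$ are not fresh. So, in either distribution, the new endpoint lies in a fresh clique with probability at least $1-(T+2)/J$. Given this event and the transcript, the endpoint is uniform over the vertices of the fresh cliques of type $j$, by symmetry. The two modified transcripts can therefore be coupled to agree except with probability
$$\frac{1+T(T+2)}J=\frac{(T+1)^2}J\le0.01.$$

The true transcripts thus have total variation distance at most $0.05$, which is less than $0.6-1/3$. This is a contradiction, so $q>\Delta T/(800r)=\Omega(\sigma\sqrt J/r)$. Since $m\le2rJ\sigma^2$, we conclude that $q=\Omega(\sqrt m/k^{3/2})$. ∎
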